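# Scaling laws of finite-temperature quantum discord: from pairs to blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on Gaussian lattice models indicates that quantum discord, unlike entanglement, becomes long-ranged at thermal critical points. We determine when this happens, with which exponents, and how much of it survives when the measured region is enlarged. In the transverse-field Ising model in any dimension, the discord of two spins is comparable to the square of their correlation, so it is critical at the thermal transition. In an easy-axis XXZ magnet it decays exponentially throughout the transition. For every finite-range spin model at every positive temperature, the discord between a fixed region and a measured block is bounded by the information carried by a surface layer of the block. At criticality and on scale $r$, it is therefore smaller than the mutual information by an average factor $O(\ln r/r)$. In the Gaussian model in $d\ge3$ this ratio is exactly of order $1/r$. The two-mode discord there decays as $r^{-2(d-2)}$, while in $d=2$ it decays as $1/\ln r$ and not as a power. All results hold for the optimum over arbitrary measurements.

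***Introduction. -*** How much of the correlation that spreads at a thermal critical point is inaccessible to local measurements? Entanglement has no long-ranged share in it. The negativity stays short-ranged at such transitions [2]. At any positive temperature, bipartite entanglement clusters exponentially [3], and conditional mutual information decays exponentially across a buffer [4,5].

The entropic quantum discord [6] behaves differently. Expansions in correlation functions give algebraic decay in critical chains [7] and for two-dimensional hard-core bosons at finite temperature [8]. Tarabunga, Mendes-Santos, Illuminati and Dalmonte [1] found numerically that the two-mode discord of a Gaussian lattice model is long-ranged on its thermal critical line, and named this quantum discordant criticality (QDC). They reported power laws in two and three dimensions, and left open whether QDC occurs at all thermal transitions or only at some. These studies concern pairs of sites.

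In this work we prove three results.

1. QDC of spin pairs occurs in the interacting quantum Ising model and fails in an XXZ model. This settles the question of Ref. [1] for pairs.
2. In every finite-range spin model, the discord of a large measured block is a surface effect, suppressed relative to the mutual information by nearly a full power of its size.
3. In the model of Ref. [1] we obtain the exact exponents for pairs and for blocks. The block result attains that extra power, and the pair result corrects the two-dimensional power law.

A qualitative picture may help. A block stores its information about a distant region in slow variables. These almost commute with the Gibbs state, so they can be read without disturbance if the apparatus reaches slightly beyond their support. Only the information in the outermost layer of the block is missed. A single site is all surface, whereas the outer layer of a critical block of size $r$ carries a fraction of order $1/r$ of the information. Complete proofs are in the Supplementary Materials.

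***Entropic quantum discord. -*** Let $I(A:B)$ be the mutual information, in nats, and let $Z$ be the outcome of a positive operator-valued measurement (POVM) on $B$. The classical correlation and the discord are

$$\mathcal J(A|B)=\sup_Z I(A:Z),\qquad D(A|B)=I(A:B)-\mathcal J(A|B).$$

For any $Z$, the difference $I(A:B)-I(A:Z)$ is a conditional mutual information, so it cannot grow under operations on $A$ [9]. If $Q$ is the outcome of a measurement on $A$, it follows that

$$D(A|B)\ge I(Q:B)-\sup_Z I(Q:Z).\tag{1}$$

We use (1) to make the commutator criterion of Ref. [10] quantitative, through the Fisher-information method of Fuchs and Caves [11]. Below, $\|\cdot\|$ and $\|\cdot\|_2$ are the operator and Hilbert–Schmidt norms.

**Lemma 1.** *Let $\rho_{AB}$ be finite-dimensional. Let $M$ be Hermitian on $A$, with $\|M\|\le1$ and $\langle M\rangle=0$, and put $\delta=\operatorname{tr}_A(M\rho_{AB})$. Then*

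$$D(A|B)\ge\tfrac13\,\|[\rho_B,\delta]\|_2^2 .$$

***Model Hamiltonians. -*** We consider Gibbs states $\rho\propto e^{-\beta H}$ at $T=1/\beta>0$. A *finite-range spin model* on a finite set $\Lambda\subset\mathbb Z^d$ is a sum of terms of bounded diameter, such that the norms of the terms touching any one site have a bounded sum. Constants $c,C>0$ may depend on these bounds, on $d$ and on $\beta$, but never on $\Lambda$. We write $x\asymp y$ for $cy\le x\le Cy$. Two examples, with $h,\lambda>0$, are

$$H_{\rm I}=-\sum_{\langle ij\rangle}\sigma^z_i\sigma^z_j-h\sum_i\sigma^x_i,\qquad 
H_{\rm XXZ}=-\sum_{\langle ij\rangle}\left[\sigma^z_i\sigma^z_j+\lambda(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+)\right].$$

For $d\ge2$ there is a $\beta_0$ such that both have long-range Ising order for $\beta\ge\beta_0$ and all sufficiently small $h$ or $\lambda$ [12].

We also study the Gaussian model of Refs. [1,2], on a torus of side $L$ and with unit coupling:

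$$H_{\rm G}=\tfrac12\sum_x(\pi_x^2+m^2\phi_x^2)+\tfrac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2 .$$

Its critical point is the limit $L\to\infty$ followed by $m\to0$. Estimates stated there hold for both the upper and the lower limit.

***Discordant criticality: pairs of spins. -*** Suppose that a spin-1/2 model is invariant under the global rotation by $\pi$ about some axis. Let $\mu_j$ be the magnetization along that axis. Let $G_\perp(i,j)$ be the operator norm of the $2\times2$ matrix $\langle\sigma_i^a\sigma_j^b\rangle$, with $a,b$ transverse to the axis.

**Theorem 1.** *In every such finite-range model, for all $i\ne j$,*

$$\tfrac16\,\mu_j^2\,G_\perp(i,j)^2\le D(i|j)\le C\,G_\perp(i,j)^2 .\tag{2}$$

The quadratic dependence was seen in the expansions of Refs. [7,8]. The bound (2) holds at all distances, and requires no assumption on the optimal measurement or on the remaining correlators.

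For $H_{\rm I}$, take the infinite-volume limit with free boundaries and put $G(x)=\langle\sigma^z_0\sigma^z_x\rangle$. The critical line is the boundary of the set of $(\beta,h)$ where $G$ decays exponentially. It coincides with the onset of order [13].

**Corollary 1.** *Let $d\ge2$.*

*(a) For $H_{\rm I}$, at all $\beta,h>0$, one has $D(0|x)\asymp G(x)^2$. On the critical line, $\max_{|x|_\infty=r}D(0|x)\ge c\,r^{-2(d-1)}$ for every $r\ge1$.*

*(b) For $H_{\rm XXZ}$, one has $D(i|j)\le C\kappa^{2|i-j|_1}$ with $\kappa=2d\lambda\beta e^{4d\beta}$. For small $\lambda$ the discord thus decays exponentially for all $\beta\le2\beta_0$, a range that contains the transition and part of the ordered phase.*

In the Ising model the discord length is therefore exactly half the correlation length. If $G$ decays with exponent $d-2+\eta$, the discord decays with exponent $2(d-2+\eta)$. Part (b) shows that a thermal transition in a noncommuting spin-1/2 model need not display QDC of pairs.

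***Discordant criticality: blocks. -*** Our main result needs no symmetry, translation invariance or decay of correlations.

**Theorem 2.** *Consider any finite-range spin model at $T>0$. Let $B\subset B^+\subset\Lambda$ and $w=\operatorname{dist}(B,\Lambda\setminus B^+)$. Suppose that at most $N\ge1$ sites of $B^+$ interact with its complement. Let $A\subset\Lambda\setminus B^+$ have Hilbert-space dimension $n$. Then*

$$D(A|B^+)\le I(A:B^+)-I(A:B)+C\,n^3N\,e^{-w/\xi_0},\tag{3}$$

*where $C$ and $\xi_0$ are independent of the regions.*

Equivalently, a measurement on $B^+$ extracts the whole *quantum* mutual information between $A$ and $B$, up to the error term. The length $\xi_0$ is set by the Lieb–Robinson velocity and stays finite at criticality.

Fix $A$, let $B_r$ consist of all sites at distance at least $r$ from it, and write $I_r=I(A:B_r)$ and $D_r=D(A|B_r)$.

**Corollary 2.** *For every $p>0$ and $R\ge2$, with constants that also depend on $A$ and $p$,*

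$$\frac1R\sum_{R\le r<2R}D_r\le C\,\frac{\ln R}{R}\,(I_R-I_{4R})+CR^{-p},\qquad \sum_{r\ge2}\frac{D_r}{\ln r}\le C.\tag{4}$$

Whenever $I_R$ is bounded below by a power of $R$, the averaged discord is thus $O(I_R\ln R/R)$. The sum rule in (4) holds even in ordered phases, where $I_r$ does not tend to zero.

The Markov bounds of Refs. [4,5] condition on the buffer between two regions, and give an exponentially small quantity. The difference in (3) conditions on the far region $B$, and can be algebraic. Our proof does not use those bounds. It uses detailed-balance Lindbladians [14], their recent application to nondestructive measurement [15], and the Fourier method of Ref. [3]. The idea that information which can be read repeatedly is classical comes from Ref. [16].

***Gaussian quantum discord. -*** For $H_{\rm G}$ we can bound the discord from both sides, for regions of any size. We do not assume that Gaussian measurements are optimal [17]. Let $\operatorname{Cap}(A,B)$ be the effective conductance between $A$ and $B$ when every bond has unit conductance.

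**Theorem 3.** *At the critical point of $H_{\rm G}$, for any $T>0$ and all large $r$, the following hold.*

*(a) Two modes at distance $r$ have discord*

$$D\asymp r^{-2(d-2)}\quad(d\ge3),\qquad D=\frac{\pi}{24\,T\langle\pi_0^2\rangle\ln r}\left[1+O\!\left(\frac1{\ln r}\right)\right]\quad(d=2).\tag{5}$$

*(b) Let $B=\{|x|_\infty\ge r\}$, and let $A$ be any nonempty subset of $\{|x|_\infty\le r/2\}$. Then, with constants depending only on $d$ and $T$,*

$$D(A|B)\asymp r^{1-d}\operatorname{Cap}(A,B)\quad(d\ge2),\qquad \frac{D(A|B)}{I(A:B)}\asymp\frac1r\quad(d\ge3).\tag{6}$$

The two-dimensional decay in (5) is slower than every power, so the power law reported in Ref. [1] is not the asymptotic behavior. For small $m>0$ the proof also gives a discord length equal to half the correlation length. The exponent fitted there as $\nu_D=0.487\pm0.017$ is thus exactly $1/2$.

For a single site in $d\ge3$, Eq. (6) gives $D\asymp r^{1-d}$ against $I\asymp r^{2-d}$. When $A$ fills its cube, $\operatorname{Cap}\asymp r^{d-2}$. The mutual information then stays of order one as the regions grow, while the discord vanishes as $1/r$.

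***Conclusions and outlook. -*** The discord of two sites can be critical in an interacting system, but whether it is depends on microscopic details. Its suppression for a large measured block holds in all finite-range spin models, and in the Gaussian model it costs exactly one power of the length scale.

Three points remain open. The general bound (4) contains a logarithm and an average over $r$. Theorem 2 is useful only when $|A|$ is small compared with $w$, although Theorem 3 has no such restriction. Finally, we prove the matching lower bound for blocks only in the bosonic model, and not in an interacting spin model.

# Supplementary Materials

## I. Commutator bound and spin pairs

*Proof of Lemma 1.* Measure $\{(1\pm M)/2\}$ on $A$, with outcome $Q$. The two outcomes are equally likely and leave $B$ in the states $\rho_{\pm1}$, where $\rho_t=\rho_B+t\delta$. Fix a POVM $Z$ on $B$, and let $\Phi(t)$ be its outcome entropy in $\rho_t$ minus $S(\rho_t)$. Then

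$$I(Q:B)-I(Q:Z)=\frac{\Phi(1)+\Phi(-1)}2-\Phi(0)=\frac12\int_{-1}^1(1-|t|)\,\Phi''(t)\,dt .$$

Work on the support of $\rho_B$, in an eigenbasis of $\rho_t$ with eigenvalues $p_k$. The second derivative of the outcome entropy is minus the Fisher information of $Z$, which is at most $\sum_{kl}2|\delta_{kl}|^2/(p_k+p_l)$ [18]. Hence

$$\Phi''\ge\sum_{kl}|\delta_{kl}|^2\left[\frac{\ln p_k-\ln p_l}{p_k-p_l}-\frac2{p_k+p_l}\right]\ge\frac23\sum_{kl}|\delta_{kl}|^2\frac{(p_k-p_l)^2}{(p_k+p_l)^3},$$

where we used $\operatorname{artanh}(y)/y\ge1+y^2/3$. Since $p_k+p_l\le1$ for $k\ne l$, the last expression is at least $\frac23\|[\rho_t,\delta]\|_2^2=\frac23\|[\rho_B,\delta]\|_2^2$. Integrate and apply (1). ∎

*Proof of Theorem 1.* Take the symmetry axis to be $x$, so that $\rho_j=(1+\mu_j\sigma^x)/2$. Let $M$ be the transverse component of $\vec\sigma_i$ that attains the norm $G_\perp$. By symmetry, $\delta=\frac12\vec u\cdot\vec\sigma_j$ with $\vec u$ transverse and $|\vec u|=G_\perp$. Thus $\|[\rho_j,\delta]\|_2^2=\mu_j^2G_\perp^2/2$, and Lemma 1 gives the lower bound.

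For the upper bound, measure $\sigma_j^x$, and let $\rho'$ be $\rho_{ij}$ dephased in that basis. This leaves $\rho_j$ unchanged and removes only the transverse correlators, so $\|\rho_{ij}-\rho'\|_2^2\le G_\perp^2/2$. Dephasing does not decrease the least eigenvalue $p_{\min}$ of $\rho_{ij}$. Therefore

$$D(i|j)\le S(\rho_{ij}\|\rho')\le\operatorname{tr}\left[(\rho_{ij}-\rho')^2\rho'^{-1}\right]\le\frac{G_\perp^2}{2p_{\min}}.$$

It remains to bound $p_{\min}$. Let $H_{ij}$ collect the terms touching $i$ or $j$, and let $\rho^\circ\propto e^{-\beta(H-H_{ij})}$. Then $S(\rho^\circ\|\rho)\le2\beta\|H_{ij}\|$, and $\rho^\circ_{ij}$ is maximally mixed. Data processing gives $-\ln4-\frac14\ln p_{\min}\le2\beta\|H_{ij}\|$, so $p_{\min}\ge c$. ∎

## II. Ising and XXZ models

*Proof of Corollary 1(a).* In the $\sigma^x$ basis, $e^{-\beta H_{\rm I}}$ has nonnegative entries, and the entries of $\sigma^z_i\sigma^z_j$ are the absolute values of those of $\sigma^y_i\sigma^y_j$. Thus $|\langle\sigma^y_i\sigma^y_j\rangle|\le\langle\sigma^z_i\sigma^z_j\rangle$. The mixed $yz$ correlators vanish because $H_{\rm I}$ is real. So $G_\perp=G$.

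In the $\sigma^z$ path integral, $\mu_j$ is the ratio of the weights of antiperiodic and periodic paths of spin $j$. The bonds at $j$ multiply each weight by a factor between $e^{-2d\beta}$ and $e^{2d\beta}$. Hence $\mu_j\ge e^{-4d\beta}\tanh\beta h$. Theorem 1 now gives $D\asymp G^2$, uniformly in the volume.

The critical bound is a standard finite-size argument. For a classical Ising ferromagnet with dimensionless couplings $J$, a finite set $S\ni0$ and $z\notin S$, the Simon–Lieb inequality [19] reads

$$\langle s_0s_z\rangle\le\sum_{u\in S,\,u'\notin S}J_{uu'}\langle s_0s_u\rangle_S\,\langle s_{u'}s_z\rangle .$$

Apply it to the Trotter discretization, with $S$ the cube of radius $r$ at all imaginary times. Iteration shows that $G$ decays exponentially if, for some $r$,

$$\varphi_r=\sum_{u\in S,\ u'\notin S,\ u'\sim u}\int_0^\beta\langle s_{0,0}\,s_{u,\tau}\rangle_S\,d\tau<1 .$$

Griffiths' inequalities give $G(u)\ge\langle s_{0,0}s_{u,\tau}\rangle\langle s_{u,\tau}s_{u,0}\rangle\ge\langle s_{0,0}s_{u,\tau}\rangle_S/\cosh\beta h$. Thus $\varphi_r\le C\sum_{|u|_\infty=r}G(u)$, and exponential decay conversely implies $\varphi_r<1$ for large $r$.

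Each $\varphi_r$ is continuous in $(\beta,h)$, so the region of exponential decay is open. On its boundary, $\varphi_r\ge1$ for every $r$. Some $u$ with $|u|_\infty=r$ then has $G(u)\ge cr^{1-d}$. ∎

*Proof of Corollary 1(b).* The symmetry axis is now $z$. Define

$$F(i,\tau)=\operatorname{tr}\left[e^{-(\beta-\tau)H}\sigma_i^+e^{-\tau H}\sigma_j^-\right]/\operatorname{tr}e^{-\beta H}.$$

Then $G_\perp=2F(i,0)$, and $F\le1$ by Hölder's inequality.

Expand $F$ in powers of $\lambda$ in the $\sigma^z$ basis, where all weights are nonnegative. For $i\ne j$, the first event at site $i$ after time $\tau$, taken cyclically, must be a hop $\sigma_i^-\sigma_k^+$ with $k\sim i$, at some time $\tau'$. Reverse spin $i$ between $\tau$ and $\tau'$ and delete its two flips. The result is a configuration contributing to $F(k,\tau')$. For fixed $(k,\tau')$ this map is injective. It removes one factor $\lambda$ and changes the Ising weight by a factor of at most $e^{4d\beta}$. Hence

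$$F(i,\tau)\le\lambda e^{4d\beta}\sum_{k\sim i}\int_0^\beta F(k,\tau')\,d\tau' .$$

Iterating gives $F(i,0)\le\kappa^{|i-j|_1}$, and Theorem 1 applies. ∎

## III. Surface bound for blocks

*Proof of Theorem 2.* Let $H'$ be the sum of the terms contained in $B^+$. For an operator $b$ on $B$ with $\|b\|\le1$, let $b(t)$ and $b'(t)$ be its Heisenberg evolutions under $H$ and $H'$. Duhamel's formula and the Lieb–Robinson bound [20], applied to the terms that cross the boundary of $B^+$, give

$$\|b(t)-b'(t)\|\le CNe^{-w}\left(e^{v_0|t|}-1\right)$$

for some velocity $v_0$. The left side is also at most 2. With $\alpha=\min\{\frac12,\frac1{2\beta v_0}\}$ and $\varepsilon=Ne^{-\alpha w}$, we obtain

$$\|b(t)-b'(t)\|\le C\varepsilon\left(e^{v_0|t|}-1\right)^\alpha .\tag{S1}$$

The function of $t$ on the right is integrable against both $e^{-|t|/\beta}$ and $1/|\sinh(2\pi t/\beta)|$. We write $b(t)=\sum_\nu e^{i\nu t}b_\nu$, so that $\rho\,b_\nu=e^{-\beta\nu}b_\nu\,\rho$.

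We will construct a measurement $Z$ on $B^+$ such that

$$S(A|Z)\le S(A|B)_\rho+Cn^3\varepsilon^{1/6}.\tag{S2}$$

This means $\mathcal J(A|B^+)\ge I(A:B)-Cn^3\varepsilon^{1/6}$, which gives (3) with $\xi_0=6/\alpha$. We may assume $\gamma:=(n^2\varepsilon)^{1/3}\le1$. Otherwise (S2) is trivial, because conditional entropies lie in $[-\ln n,\ln n]$.

**Step 1: reduction to $n^2$ observables.** Put

$$Y=\ln(\rho_{AB}+\gamma\,1_A\otimes\rho_B)-1_A\otimes\ln\rho_B .$$

Since $\rho_{AB}\le n\,1_A\otimes\rho_B$, operator monotonicity of the logarithm gives $\|Y\|\le y:=\ln[(n+1)/\gamma]$. It also gives $S(A|B)_\rho\ge-\operatorname{tr}\rho Y$.

For any state $\zeta_{AB}$, data processing gives

$$S(\zeta_{AB}\|\rho_{AB}+\gamma\,1_A\otimes\rho_B)\ge S(\zeta_B\|(1+n\gamma)\rho_B).$$

This rearranges to $S(A|B)_\zeta\le-\operatorname{tr}\zeta Y+\ln(1+n\gamma)$. Therefore

$$S(A|B)_\zeta\le S(A|B)_\rho+|\operatorname{tr}(\zeta-\rho)Y|+n\gamma .\tag{S3}$$

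Expanding in the Hermitian combinations of matrix units on $A$, we write $Y=2y\sum_{k=1}^{n^2}a_k\otimes b_k$. Here $a_k$ and $b_k$ are Hermitian, with norm at most 1.

**Step 2: time averaging preserves correlations with $A$.** Fix $k$ and drop the index. Let $f(t)=[\beta\cosh(\pi t/\beta)]^{-1}$, a probability density, and define

$$\tilde b=\int f(t)\,b(t)\,dt=\sum_\nu\operatorname{sech}(\beta\nu/2)\,b_\nu,\qquad \tilde b'=\int f(t)\,b'(t)\,dt .$$

The Gibbs state satisfies $\langle[a,b_\nu]\rangle=\tanh(\beta\nu/2)\langle\{a,b_\nu\}\rangle$. Using $1-\operatorname{sech}x=\tanh x\tanh(x/2)$, we find

$$\langle\{a,b-\tilde b\}\rangle=\sum_\nu\tanh\frac{\beta\nu}4\,\langle[a,b_\nu]\rangle=\frac1{i\beta}\int_{-\infty}^{\infty}\frac{\langle[a,b(t)-b(-t)]\rangle}{\sinh(2\pi t/\beta)}\,dt .$$

Because $[a,b'(t)]=0$, this is $O(\varepsilon)$ by (S1). Also $\|\tilde b-\tilde b'\|\le C\varepsilon$, and $a$ commutes with $b$ and $\tilde b'$. Thus

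$$|\langle ab\rangle-\langle a\tilde b'\rangle|\le C\varepsilon .\tag{S4}$$

**Step 3: a generator that almost preserves $\rho$.** Following Ref. [14], set

$$\ell(\nu)=\left[1-\tanh\frac{\beta\nu}{4}\right]\operatorname{sech}\frac{\beta\nu}2,\qquad L=\sum_\nu\ell(\nu)\,b_\nu,\qquad K=\sum_\nu\frac{(L^\dagger L)_\nu}{1+e^{\beta\nu/2}} .$$

Since $\ell(-\nu)=e^{\beta\nu/2}\ell(\nu)$, we have $L\sqrt\rho=\sqrt\rho\,L^\dagger$. Comparing frequency components gives

$$L+L^\dagger=2\tilde b,\qquad K+K^\dagger=L^\dagger L,\qquad K\rho+\rho K^\dagger=\sqrt\rho\,L^\dagger L\sqrt\rho=L\rho L^\dagger .$$

So $\sigma\mapsto L\sigma L^\dagger-K\sigma-\sigma K^\dagger$ is a Lindblad generator that annihilates $\rho$.

The coefficient of $b_\nu b_{\nu'}$ in $K$ is $\ell(-\nu)\ell(\nu')/(1+e^{\beta(\nu+\nu')/2})$. This function and $\ell$ are analytic for $|\operatorname{Im}\nu|,|\operatorname{Im}\nu'|\le1/\beta$, and decay exponentially there. By shifting contours, $L$ is an integral of $b(t)$ against a kernel bounded by $Ce^{-|t|/\beta}$. Likewise $K$ is an integral of $b(t)b(t')$ against a kernel bounded by $Ce^{-(|t|+|t'|)/\beta}$.

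Define $L'$ and $K'$ by the same formulas, with $H'$ in place of $H$. They act on $B^+$ and have norm at most $C$. They satisfy $L'+L'^\dagger=2\tilde b'$ and $K'+K'^\dagger=L'^\dagger L'$. By (S1), they differ from $L$ and $K$ by at most $C\varepsilon$.

Let $\mathcal L'$ be the sum over $k$ of the corresponding Lindblad generators. Then $\|\mathcal L'\rho\|_1\le Cn^2\varepsilon$. Since the semigroup contracts the trace norm,

$$\|e^{t\mathcal L'}\rho-\rho\|_1\le Ctn^2\varepsilon .\tag{S5}$$

**Step 4: continuous measurement.** Unravel $\mathcal L'$ into quantum jumps with operators $F_{k\pm}=(1\pm L_k')/\sqrt2$. Between jumps, the unnormalized state obeys $\dot\sigma=-K_{\rm tot}\sigma-\sigma K_{\rm tot}^\dagger$, where $K_{\rm tot}=\sum_k(K_k'+\frac12)$. The record of jumps up to time $t$ is the outcome of a POVM on $B^+$. Write $\langle\cdot\rangle_t$ and $\operatorname{Cov}_t$ for expectations and covariances in the state conditioned on this record.

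We now show that conditioning removes the relevant covariances, in the spirit of Ref. [21]. The measurement does not act on $A$, so $\langle a_k\rangle_t$ is a martingale bounded by 1. Jumps of type $(k,\pm)$ occur at rates $r_\pm=\langle F_{k\pm}^\dagger F_{k\pm}\rangle_t\le C$. They change $\langle a_k\rangle_t$ by amounts $\Delta_\pm$ that satisfy

$$r_\pm\Delta_\pm=\operatorname{Cov}_t(a_k,F_{k\pm}^\dagger F_{k\pm}).$$

Since $F_{k+}^\dagger F_{k+}-F_{k-}^\dagger F_{k-}=2\tilde b_k'$, the Cauchy–Schwarz inequality gives

$$4\operatorname{Cov}_t(a_k,\tilde b_k')^2=(r_+\Delta_+-r_-\Delta_-)^2\le C\,(r_+\Delta_+^2+r_-\Delta_-^2).$$

The expected time integral of the last bracket is at most the expected quadratic variation of the martingale, hence at most 1. Averaging over $0\le t\le\gamma^{-2}$ and summing over $k$, we find a deterministic time $t\le\gamma^{-2}$ with

$$\sum_k\mathbb E\,|\operatorname{Cov}_t(a_k,\tilde b_k')|\le Cn^2\gamma .\tag{S6}$$

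Let $Z$ be the record up to this time.

**Step 5: conclusion.** The map $b\mapsto\tilde b'$ is positive and unital, because $f$ is a probability density. So $b\mapsto\langle\tilde b'\rangle_t$ defines a state $\zeta_B^Z$ on $B$. Let $\rho_A^Z$ be the conditional state of $A$, and put

$$\zeta_{AB}=\mathbb E\left[\rho_A^Z\otimes\zeta_B^Z\right].$$

The $B$ part of this state is prepared from $Z$ alone, so $S(A|Z)\le S(A|B)_\zeta$. Moreover,

$$\operatorname{tr}\zeta(a_k\otimes b_k)=\mathbb E\,\langle a_k\rangle_t\langle\tilde b_k'\rangle_t=\operatorname{tr}\left[e^{t\mathcal L'}(\rho)\,a_k\tilde b_k'\right]-\mathbb E\operatorname{Cov}_t(a_k,\tilde b_k').$$

We have $tn^2\varepsilon\le\gamma$ and $\varepsilon\le\gamma$. Equations (S4)–(S6) therefore give $|\operatorname{tr}(\zeta-\rho)Y|\le Cyn^2\gamma$. Inserting this in (S3) and using $y\le2\sqrt{(n+1)/\gamma}$,

$$S(A|Z)-S(A|B)_\rho\le Cn^{5/2}\gamma^{1/2}\le Cn^3\varepsilon^{1/6}.$$

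This is (S2). ∎

*Proof of Corollary 2.* For $R\le r<2R$, apply (3) with $B^+=B_r$, $B=B_{r+w}$, $N\le Cr^d$ and $w=\lceil\xi_0(p+d)\ln2R\rceil$. This gives $D_r\le I_r-I_{r+w}+CR^{-p}$. The sequence $I_r$ is nonincreasing. When $w\le2R$,

$$\sum_{R\le r<2R}(I_r-I_{r+w})=\sum_{j=0}^{w-1}(I_{R+j}-I_{2R+j})\le w\,(I_R-I_{4R}).$$

The finitely many other values of $R$ are absorbed in $C$. For the sum rule, take $p=2$, multiply the first inequality of (4) by $R/\ln R$, and sum over $R=2,4,8,\dots$ The differences telescope, and $I_r\le2\ln n$. ∎

## IV. Gaussian model

**Covariance matrices.** Let $V=m^2-\Delta$, with $\Delta$ the lattice Laplacian and $0<m\le1$, and let $\mathcal G=V^{-1}$. The covariance matrices of $\phi$ and $\pi$ are

$$X=T\mathcal G+U,\qquad P=T+VU,\qquad U=2T\sum_{j\ge1}\left[V+(2\pi jT)^2\right]^{-1}.$$

Thus $0\le U\le\beta/12$, $T\le P\le C$ and $T\mathcal G\le X\le C\mathcal G$. By the Neumann series, the entries of $U$ and $P$ decay exponentially with distance, uniformly in $m$ and $L$.

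A mode with symplectic eigenvalue $\nu\ge\frac12$ has entropy

$$(\nu+\tfrac12)\ln(\nu+\tfrac12)-(\nu-\tfrac12)\ln(\nu-\tfrac12)=1+\int_0^{1/2}\ln(\nu^2-s^2)\,ds .$$

For any set of sites $E$, it follows that

$$S(E)=|E|+\int_0^{1/2}\ln\det\Gamma_E^s\,ds,\qquad \Gamma^s_E=\begin{pmatrix}X_E&is\\-is&P_E\end{pmatrix}.\tag{S7}$$

The normal modes of the whole system have $2\nu\ge\coth(\beta\|V\|^{1/2}/2)$, which is bounded away from 1. Hence $\Gamma^s\ge c\,\Gamma^0$ for $0\le s\le\frac12$. This inequality passes to principal submatrices and to Schur complements.

**Two-sided bounds.** For disjoint regions $A$ and $B$, define

$$W=X_B^{-1}X_{BA},\qquad v=X_A-X_{AB}X_B^{-1}X_{BA}.$$

**Lemma 2.** *For every nonzero real vector $q$ on $A$,*

$$\frac{|Wq|^2}{24\,\|P_B\|\;q^Tvq}\le D(A|B)\le C\left[\operatorname{tr}(Wv^{-1}W^T)+\|P_{BA}\|_2^2\right].\tag{S8}$$

*Proof.* For the upper bound, measure all the fields $\phi_B$. Eliminating $\phi_B$ from $\Gamma^s_{AB}$ leaves a block $M_s$ on $A$, a block $R_s$ on $\pi_B$, and an off-diagonal block $Y_s$:

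$$M_s=\begin{pmatrix}v&is\\-is&P_A\end{pmatrix},\qquad R_s=P_B-s^2X_B^{-1},\qquad Y_s=(isW,\;P_{BA}).$$

Eliminating $\pi_B$ as well leaves $N_s=M_s-Y_s^\dagger R_s^{-1}Y_s$. By (S7),

$$D(A|B)\le S(A|\phi_B)-S(A|B)=\int_0^{1/2}\ln\frac{\det M_s}{\det N_s}\,ds\le\int_0^{1/2}\operatorname{tr}\left(N_s^{-1}Y_s^\dagger R_s^{-1}Y_s\right)ds .\tag{S9}$$

The bounds $R_s\ge cT$ and $N_s\ge c\,(v\oplus T)$ give the claim.

For the lower bound, measure $Q=q^T\phi_A$. Put $x=q^TX_Aq$, $u=X_{BA}q$ and $v_q=q^Tvq$. Given $Q$, the state of $B$ is Gaussian, with field mean $Qu/x$, field covariance $X_B-uu^T/x$, and momentum covariance $P_B$. Equation (S7) and the matrix determinant lemma give

$$I(Q:B)=\int_0^{1/2}\ln\frac{x}{v_q-s^2(Wq)^TR_s^{-1}Wq}\,ds .$$

A Gaussian state of covariance $\Gamma$, displaced along a vector $e$, has quantum Fisher information $e^T\Gamma^{-1}e$ [22]. Here this equals $F=1/v_q-1/x$, and it bounds the Fisher information about $Q$ of every POVM $Z$ on $B$ [18].

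For a Gaussian prior of variance $x$ and Fisher information at most $F$, Efroimovich's inequality [23] states that $I(Q:Z)\le\frac12\ln(1+xF)$. Thus $I(Q:Z)\le\frac12\ln(x/v_q)$.

Now apply (1), which extends to the continuous outcome $Q$ by binning. Using $-\ln(1-z)\ge z$, $R_s\le\|P_B\|$ and $\int_0^{1/2}s^2ds=1/24$, we obtain the lower bound. ∎

*Proof of Theorem 3(a).* For two sites at distance $r$, we have $W=X_{0x}/X_{00}$ and $P_{0x}=O(e^{-cr})$. We use the standard asymptotics of the lattice Green function [24].

For $d\ge3$, $X_{00}\asymp v\asymp1$ and $X_{0x}\asymp r^{2-d}$. So (S8) gives $D\asymp r^{-2(d-2)}$.

The same argument applies in any dimension at fixed $m>0$, provided $m$ is small enough that $\mathcal G$ decays more slowly than $U$ and $P$. It gives $D\asymp\mathcal G_{0x}^2$ at large distance, so the discord length is half the correlation length.

For $d=2$ and $m\to0$, $X_{00}$ diverges. Hence $W\to1$ and $R_s\to P_{00}$, while

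$$v\to\langle(\phi_0-\phi_x)^2\rangle=\frac T\pi\ln r+O(1).$$

The lower bound in (S8) becomes $1/(24P_{00}v)$. In (S9) we have $\det M_s=vP_{00}-s^2$ and $\det N_s=vP_{00}-2s^2+O(ve^{-cr})$. The upper bound is therefore $1/(24P_{00}v)+O(v^{-2})$. ∎

*Proof of Theorem 3(b).* Define

$$\Pi=\mathcal G_B^{-1}\mathcal G_{BA},\qquad g=\mathcal G_A-\mathcal G_{AB}\mathcal G_B^{-1}\mathcal G_{BA}.$$

As $m\to0$, $\Pi_{ya}$ tends to the probability that a simple random walk started at $a$ first enters $B$ at $y$. The matrix $g$ is the restriction to $A$ of the Green function with Dirichlet conditions on $B$.

Comparing Schur complements gives $Tg\le v\le Cg$, and $g\ge c$. We also have

$$W=(1-X_B^{-1}U_B)\,\Pi+X_B^{-1}U_{BA}.$$

The last term and $P_{BA}$ have Hilbert–Schmidt norm $O(e^{-cr})$. The prefactor of $\Pi$ is bounded, and so is its inverse $1+(T\mathcal G_B)^{-1}U_B$, because $X_B\ge T\mathcal G_B\ge T/\|V\|$. So we may replace $(W,v)$ by $(\Pi,g)$ in (S8), at the cost of constant factors and exponentially small errors. These errors are negligible, since $\operatorname{Cap}:=\operatorname{Cap}(A,B)\ge c/\ln r$.

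We need three facts from discrete potential theory [24], all at $m=0$.

1. The columns of $\Pi$ sum to 1 and are supported on the $O(r^{d-1})$ sites of $B$ adjacent to the cube. Comparison with the hitting distribution of a hyperplane gives $\Pi_{ya}\le Cr^{1-d}$.
2. The vector $q=g^{-1}\mathbf 1$ is the equilibrium charge of $A$. It is nonnegative, and $\mathbf 1^Tq=q^Tgq=\operatorname{Cap}$.
3. The matrix $\Pi g^{-1}$ has nonnegative entries. Indeed, $\Pi_{ya}$ is the Dirichlet Green function between $a$ and the unique neighbor $y'$ of $y$ inside the cube. So $(\Pi g^{-1})_{ya}$ is the probability that the walk from $y'$ first enters $A\cup B$ at $a$. By facts 1 and 2, these entries sum to $\operatorname{Cap}$.

It follows that

$$\operatorname{tr}(\Pi g^{-1}\Pi^T)=\sum_{y,a}(\Pi g^{-1})_{ya}\Pi_{ya}\le Cr^{1-d}\operatorname{Cap},\qquad 
\frac{|\Pi q|^2}{q^Tgq}\ge\frac{c\,(\mathbf 1^T\Pi q)^2}{r^{d-1}\operatorname{Cap}}=c\,r^{1-d}\operatorname{Cap}.$$

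This proves the first part of (6).

For $d\ge3$, we have $\mathcal G_{ya}\asymp r^{2-d}$ for $a\in A$ and $y$ adjacent to the cube. The matrix $X_A-v=X_{AB}X_B^{-1}X_{BA}$ is comparable, up to exponentially small errors, to $\mathcal G_{AB}\mathcal G_B^{-1}\mathcal G_{BA}=\Pi^T\mathcal G_{BA}$. By (S7) and $M_s\ge c\,(v\oplus T)$,

$$I(A:\phi_B)\le C\operatorname{tr}\left[v^{-1}(X_A-v)\right]\le C\sum_{y,a}(\Pi g^{-1})_{ya}\mathcal G_{ya}+Ce^{-cr}\le Cr^{2-d}\operatorname{Cap}.$$

The remainder $I(A:B)-I(A:\phi_B)$ is the quantity bounded in (S9), so it is $O(r^{1-d}\operatorname{Cap})$.

Conversely, the classical mutual information of $q^T\phi_A$ and $\phi_B$ gives

$$I(A:B)\ge\frac12\ln\left[1+\frac{q^T(X_A-v)q}{q^Tvq}\right]\ge\frac12\ln\left(1+c\,r^{2-d}\operatorname{Cap}\right).$$

Here we used $q\ge0$ and $\Pi q\ge0$, which imply $(\Pi q)^T\mathcal G_{BA}\,q\ge c\,r^{2-d}\operatorname{Cap}^2$.

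Since $\operatorname{Cap}\le Cr^{d-2}$, we conclude that $I(A:B)\asymp r^{2-d}\operatorname{Cap}$. This gives the second part of (6). ∎
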